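\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{result}{Result}[section]
\newtheorem{lem}[result]{Lemma}
\newtheorem{prp}[result]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[result]{Remark}
\newtheorem{defn}{Definition}

\title{Beating Behrend's bound on a chessboard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, deterministic proof of Hunter's quasipolynomial improvement to Behrend's lower bound for $r_3(N)$. It uses base-$m$ digits, eighteen squares of a chessboard, and two applications of the parallelogram law.
\end{abstract}

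\maketitle

\section{Introduction}

Call a set of integers \textit{$3$-AP-free} if it contains no $x,y,z$ with $x+z=2y$ and $x\neq z$. We write $r_3(N)$ for the size of the largest such set inside $\{1,\dots,N\}$.

In 1946, Behrend \cite{behrend} used lattice points on a sphere to show that\footnote{Notation is collected in Section~\ref{prelim}.}
\begin{equation}\label{shape}
r_3(N)\gg N2^{-(c+o(1))2\sqrt{2\log_2(N)}}
\end{equation}
holds with $c=1$. Elkin \cite{elkin} sharpened the $o(1)$ term (see also Green and Wolf \cite{greenwolf}). The value of $c$ was first lowered in 2024, when Hunter \cite{hunter} brought a finite field construction of Elsholtz, Proske, and Sauermann \cite{EPS} over to the integers.

This note gives a simpler proof of Hunter's theorem, with an explicit $o(1)$ term.

\begin{thm}\label{main}
Let $c:=\sqrt{\log_2\sqrt{32/9}}\approx 0.9567$. Every $N\ge 2$ satisfies
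\[r_3(N)\gg (\log N)^{-3}\,N2^{-2c\sqrt{2\log_2(N)}}.\]
In particular, \eqref{shape} holds for this $c$.
\end{thm}

\begin{rmk}
Smaller constants are now known. Elsholtz, Hunter, Proske, and Sauermann \cite{EHPS} replaced $32/9$ by $24/7$, giving $c\approx 0.9428$; we recover this with a few more lines in Section~\ref{conclusion}. Elsholtz and Roth \cite{ER} recently reached $c<0.9217$ by a higher-dimensional construction, which we do not recover.
\end{rmk}

\subsection{Further discussion}

With $2D$ digits in base $m$, Behrend keeps a $(1/4)^D$-fraction of the integers to prevent carries, and then loses a factor of $O(Dm^2)$ by passing to a sphere. We shall raise $1/4=16/64$ to $9/32=18/64$.

\begin{prp}\label{main bound}
If $D,m\ge 1$ are integers and $8D$ divides $m$, then
\[r_3(m^{2D})\gg \frac{(9/32)^D}{D^4m^2}\,m^{2D}.\]
\end{prp}

To deduce Theorem~\ref{main}, put $\lambda:=32/9$ and take
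\begin{equation}\label{parameters}
D:=\left\lceil\sqrt{\log_\lambda(N)}\right\rceil,\qquad m:=8D\lceil\lambda^{D/2}\rceil,\qquad M:=m^{2D}\ge\lambda^{D^2}\ge N.
\end{equation}
At most $2M/N$ translates of $\{1,\dots,N\}$ are needed to cover $\{1,\dots,M\}$, whence
\[\frac{r_3(N)}{N}\ge\frac{r_3(M)}{2M}\gg D^{-6}\lambda^{-2D}\gg(\log N)^{-3}\,2^{-2\sqrt{\log_2(\lambda)\log_2(N)}}.\]
This is the desired bound, as $\log_2(\lambda)=2c^2$.

\subsection{Outline of the argument}

Let us first describe the earlier proofs. Each starts from a ``building block'', a subset of a torus in which progressions may wrap around, but only in a controlled way. The idea is due to \cite{EPS}, as is the key feature that one coordinate can wrap in just one direction. To reach the integers, \cite{hunter} cuts a thin gap in the block, builds three weight functions, and embeds $\{1,\dots,N\}$ randomly into a torus. In \cite{EHPS} the weights are merged into a single potential $f$, which must satisfy
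\[f(x)+f(z)\ge 2f(y)+\|x-z\|^2\]
for every progression modulo $1$ in the block. The integer bounds of \cite{ER} also go through such potentials.

We simplify this scheme in three places.
\begin{itemize}
\item No potential is constructed. We need only two linear inequalities, and the second may fail when the endpoints of the progression lie on opposite sides of the gap. Restricting to one thick (hence cheap) spherical shell forces the endpoints onto the same side. A second, thin shell then forces them to be equal.
\item The block consists of $18$ squares of a chessboard. Its size is found by counting, and each of the two inequalities takes a few lines to check.
\item Nothing is chosen at random. Membership in the block is a condition on base-$m$ digits. Carries cause no trouble, because the shells are defined using the fractional parts of $n/m^j$ in place of the digits of $n$.
\end{itemize}

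Several ingredients are borrowed. The closest relative of our block is the two-dimensional set of \cite[Definition~4.1]{ER}, a reshaping of the set from \cite{EPS} into a ``single'' part and a ``doubled'' part. Up to reflection, ours has the same layout with steps in place of a sloped cut (the freedom to vary the cut is noted in \cite[Remark~3.6]{ER}), and we exclude wrapping by the mechanism of \cite[Lemma~4.2]{ER}. The gap comes from \cite{hunter}, and shells of positive thickness from \cite{elkin,greenwolf}. The fact that squaring is compatible with a one-sided midpoint inequality is already exploited in \cite{EHPS}. No result from these papers is assumed below.

\section{Preliminaries}\label{prelim}

\subsection{General notation}

By $f\gg g$, or $g=O(f)$, we mean that $|g|\le Cf$ for an absolute constant $C$. We write $\{x\}:=x-\lfloor x\rfloor$ for the usual fractional part, and $\|\cdot\|$ for the Euclidean norm. Inequalities between vectors are understood coordinate-wise.

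\subsection{Digit notation}

An \textit{$m$-cell} is a square $[\frac pm,\frac{p+1}m)\times[\frac qm,\frac{q+1}m)$, where $p,q\in\{0,\dots,m-1\}$. For an integer $0\le n<m^{2D}$, define $a(n),t(n)\in[0,1)^D$ by
\[a_i(n):=\{n/m^i\},\qquad t_i(n):=\{n/m^{D+i}\}\qquad(1\le i\le D).\]
The $j$-th base-$m$ digit of $n$ from the right is $\lfloor m\{n/m^j\}\rfloor$. So prescribing an $m$-cell for each of the $D$ points $(t_i(n),a_i(n))$ amounts to prescribing all the digits, and exactly one $n$ fits each prescription.

\section{Main Construction}\label{construction}

\subsection{Setup}

Here is what we need from the building block; the proof is in Section~\ref{block section}.

\begin{prp}\label{block}
There is a union $S\subset[0,1)^2$ of eighteen $8$-cells with the following property. Suppose that $(t_x,a_x),(t_y,a_y),(t_z,a_z)\in S$ satisfy
\[2t_y\equiv t_x+t_z\quad\text{and}\quad 2a_y\equiv a_x+a_z\pmod 1.\]
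Write $b_x:=\{2a_x\}$, and define $b_y,b_z$ likewise. Then:
\begin{enumerate}
\item[(i)] $2t_y\le t_x+t_z$;
\item[(ii)] if $t_x,t_z<1/2$ or $t_x,t_z\ge 1/2$, then $2b_y\le b_x+b_z$.
\end{enumerate}
\end{prp}

For non-negative vectors, such inequalities serve Behrend's argument just as well as equalities do. Define a \textit{$\delta$-shell} in $\R^d$ to be a set of the form
\[\{u\in\R^d: k\delta^2/4\le\|u\|^2<(k+1)\delta^2/4\},\qquad k=0,1,2,\dots.\]

\begin{lem}\label{shell}
If $u,v,w$ lie in one $\delta$-shell and $0\le 2v\le u+w$, then $\|u-w\|<\delta$.
\end{lem}
\begin{proof}
We have $\|u+w\|\ge 2\|v\|$, so by the parallelogram law,
\[\|u-w\|^2\le 2(\|u\|^2-\|v\|^2)+2(\|w\|^2-\|v\|^2)<\delta^2.\qedhere\]
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Proposition~\ref{main bound}]
Set $\ep:=1/(8D)$, and form $S_\ep$ by deleting from $S$ the points $(t,a)$ with $1/2-\ep\le t<1/2$. Let $X$ consist of the integers $0\le n<m^{2D}$ with $(t_i(n),a_i(n))\in S_\ep$ for all $i$. As $8D$ divides $m$, the set $S_\ep$ contains at least $(9/32-\ep)m^2$ of the $m$-cells. Counting digits and using Bernoulli's inequality, we get
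\begin{equation}\label{count}
|X|\ge(9/32-\ep)^Dm^{2D}\ge\tfrac59(9/32)^Dm^{2D}.
\end{equation}

For $n\in X$, put
\[v(n):=\bigl(\{2a_1(n)\},\dots,\{2a_D(n)\},\,2t_1(n),\dots,2t_D(n)\bigr).\]
Both $\|t(n)\|^2$ and $\|v(n)\|^2$ are $O(D)$. Thus the vectors $t(n)$ occupy $O(D^3)$ of the $\ep$-shells, and the vectors $v(n)$ occupy $O(Dm^2)$ of the $(1/m)$-shells. Pigeonholing gives $A\subset X$ with $|A|\gg|X|/(D^4m^2)$, such that $t(A)$ lies in a single $\ep$-shell and $v(A)$ lies in a single $(1/m)$-shell. It suffices to show that $A$ is $3$-AP-free, so consider $x,y,z\in A$ with $x+z=2y$. For each $i$, the three corresponding points $(t_i,a_i)$ satisfy the hypotheses of Proposition~\ref{block}.

By (i) we have $2t(y)\le t(x)+t(z)$, so Lemma~\ref{shell} gives $\|t(x)-t(z)\|<\ep$. Hence, for every $i$, the numbers $t_i(x)$ and $t_i(z)$ lie on the same side of the deleted interval. Now (ii) applies for every $i$ too, so $2v(y)\le v(x)+v(z)$. Using Lemma~\ref{shell} again,
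\[\|v(x)-v(z)\|<1/m.\]

Finally, write $h:=2(x-z)$, so that $v_j(x)-v_j(z)\equiv h/m^j\pmod 1$ for $1\le j\le 2D$. If $m^{j-1}$ divides $h$, then $v_j(x)-v_j(z)$ is a multiple of $1/m$; it must therefore vanish, and so $m^j$ divides $h$. By induction, $v(x)=v(z)$. The last coordinate of $v(n)$ equals $2n/m^{2D}$, whence $x=z$.
\end{proof}

\section{Finding the building block}\label{block section}

\begin{defn}\label{the block}
Writing $b:=\{2a\}$, let $S$ be the set of $(t,a)\in[0,1)^2$ that satisfy both conditions in some column of the table
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
0\le t<\frac14 & \frac14\le t<\frac12 & \frac12\le t<\frac58 & \frac58\le t<\frac34\\ \hline
a<\frac14 & a<\frac12 & b\ge\frac12 & b\ge\frac34
\end{array}
\]
\end{defn}

\noindent The columns contribute $4+8+4+2=18$ cells, as shown in Figure~\ref{board}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
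\fill[blue!30] (0,0) rectangle (2,2);
\fill[blue!30] (2,0) rectangle (4,4);
\fill[blue!30] (4,2) rectangle (5,4);
\fill[blue!30] (4,6) rectangle (5,8);
\fill[blue!30] (5,3) rectangle (6,4);
\fill[blue!30] (5,7) rectangle (6,8);
\draw[gray] (0,0) grid (8,8);
\draw[very thick] (0,0) rectangle (4,4);
\node[below] at (4,0) {$t$};
\node[left] at (0,4) {$a$};
\end{tikzpicture}
\caption{The $18$ cells of $S$ (shaded), and Behrend's $16$ (outlined).}
\label{board}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{block}]
Both parts use the observation that
\begin{equation}\label{key}
b_y=\{a_x+a_z\}\le a_x+a_z.
\end{equation}

Suppose that (i) fails. Since $2t_y-t_x-t_z$ is an integer, we get $t_x+t_z\le 2t_y-1$, and in particular $t_y\ge 1/2$. If $t_y<5/8$, then $t_x,t_z<1/4$, so $a_x+a_z<\frac14+\frac14\le b_y$. If $5/8\le t_y<3/4$, then $t_x+t_z<1/2$; thus one of $t_x,t_z$ is below $1/4$ and the other is below $1/2$, so $a_x+a_z<\frac14+\frac12\le b_y$. Either way we contradict \eqref{key}.

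We turn to (ii). If $t_x,t_z<1/2$, then $a_x,a_z<1/2$, so $b_x+b_z=2(a_x+a_z)\ge 2b_y$ by \eqref{key}. If $t_x,t_z\ge 1/2$, then $b_x,b_z\ge 1/2$, so the integer $2b_y-b_x-b_z$ is less than $1$, and hence at most $0$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Conclusion}\label{conclusion}

We close by noting that the same argument gives the constant of \cite{EHPS}, if one is willing to leave the chessboard. The block we use for this is, up to reflections and boundary points, the set $E(5/12)$ of \cite{ER}.

\begin{thm}
Theorem~\ref{main} remains true with $24/7$ in place of $32/9$.
\end{thm}
\begin{proof}
Still writing $b=\{2a\}$, redefine $S$ as the set of $(t,a)\in[0,1)^2$ with
\[t<\tfrac12,\quad a<\min(\tfrac12,t+\tfrac16)\qquad\text{or}\qquad \tfrac12\le t<\tfrac34,\quad b\ge\max(\tfrac12,2t-\tfrac23).\]
The proof of (ii) is unchanged. If (i) failed, we would have $t_x+t_z\le 2t_y-1<1/2$ and $t_y\ge 1/2$. Then
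\[a_x+a_z<t_x+t_z+\tfrac13\le 2t_y-\tfrac23\le b_y,\]
contrary to \eqref{key}.

Take $\lambda:=24/7$ in \eqref{parameters}, where we may assume that $N$ is large. The set $S$ has area $(\frac14-\frac1{18})+(\frac18-\frac1{36})=\frac7{24}$, and the boundary of $S_\ep$ consists of $O(1)$ line segments. So $S_\ep$ contains at least $(7/24-\ep-O(1/m))m^2$ of the $m$-cells. Since $\ep$ and $1/m$ are both $O(1/D)$, the bound \eqref{count} becomes $|X|\gg(7/24)^Dm^{2D}$. The rest of Section~\ref{construction} used only (i) and (ii), and we finish as in the deduction of Theorem~\ref{main}.
\end{proof}

\end{document}
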